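\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\title{From cuts to arcs in homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an arcwise connected homogeneous continuum. If $X$ is not a circle we show that any two of its points are joined by $n$ independent arcs for every $n$, and that every finite subset lies on a simple closed curve. We show also that $X$ is uniformly path connected, that is, a continuous image of the Cantor fan.
\end{abstract}

\maketitle

\section{Introduction}

The problem of joining two points of a continuum by several arcs is an old one. By the cyclic connectivity theorem of Whyburn and Ayres (see \cite{WHY1}), any two points of a locally connected continuum with no cut point lie on a simple closed curve. N\"obeling \cite{NOB} and Zippin \cite{ZIP} extended this to an analogue of Menger's theorem, with $n$ arcs in place of two. Local connectedness is essential in these results.

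A continuum is a compact connected metric space. It is homogeneous if its homeomorphism group is transitive. Arcs with the same two endpoints are independent if they have no other common point, and a $\theta$--curve is the union of three independent arcs; the two endpoints are its vertices. A continuum is uniformly path connected if some compact family of paths contains a path between any two of its points. W.~Kuperberg \cite{KUP} showed that this property characterizes the continuous images of the Cantor fan.

K.~Kuperberg asked whether an arcwise connected homogeneous continuum $X$ has to be locally connected, and Prajs \cite{PRA1} gave a counterexample. So the classical theory does not apply to $X$, although some of its conclusions are known to hold. Bellamy and Lum \cite{B-L} proved that the complement of a point of $X$ is arcwise connected and that any two points lie on a simple closed curve. Bellamy showed that points have small neighborhoods with arcwise connected complements \cite{BEL1}, and that for each $\epsilon>0$ any two points are joined by a bounded number of arcs of diameter less than $\epsilon$ \cite{BEL2}. Prajs \cite{PRA3} proved that $X$ is mutually aposyndetic. Three natural questions go beyond these results:
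\begin{enumerate}
\item If $X$ is not a circle, are any two points the vertices of a $\theta$--curve?
\item Does every finite subset of $X$ lie on a simple closed curve?
\item Is $X$ uniformly path connected?
\end{enumerate}
For the first two we refer to the problem collections \cite{LEW1,LEW2,PEA}, and for the third to \cite{BEL2,PRA2,OPC}. As far as we know, none of them has been answered. We show that the answer to all three is yes.

In the first part of the paper we treat questions (1) and (2). If $X$ is not a circle, we prove that the complement of every finite set is arcwise connected (Theorem \ref{T:finite}), that any two points are joined by $n$ independent arcs for every $n$ (Theorem \ref{T:arcs}), and that every finite set lies on a simple closed curve (Theorem \ref{T:circle}). The first two statements were known for the complement of one point and for $n=2$. Two of the intermediate results (Theorems \ref{T:trivial} and \ref{T:nod}) hold for every homogeneous continuum that contains a $\theta$--curve.

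The method comes from Papasoglu and Swenson \cite{P-S}, who arrange the cut points and cut pairs of an arbitrary continuum in trees. They analyze how two cuts cross, prove that nested cuts have a supremum, and obtain a structure which every homeomorphism preserves. Topological separation is not the right notion for our questions, since a connected open set need not be arcwise connected. So we carry out the same steps for finite sets which meet all paths between two given places. We then show that the canonical structure obtained in this way is incompatible with homogeneity. We borrow the counting argument for crossing cuts from graph theory, and a construction of ordered arcs from Koch \cite{KOC}. As in \cite{B-L,BEL1,BEL2}, homogeneity is used through the theorem of Effros.

In the last section we answer question (3) (Theorem \ref{T:uniform}). The proof is short and independent of the rest. It is modelled on Pettis's lemma for topological groups \cite{PET}. We do not settle the related question whether $X$, if it is not a circle, contains arbitrarily small simple closed curves.

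\section{Preliminaries}

Throughout, $X$ is a homogeneous continuum with more than one point, $d$ is its metric, and $B(x,r)$ is an open ball. Let $G$ be the homeomorphism group of $X$, a Polish group in the topology of uniform convergence. For $h\in G$ we put $|h|=\max_x d(x,hx)$, and we write $h_k\to 1$ if $|h_k|\to0$. Let $\cP$ be the space of paths $[0,1]\to X$ with the supremum metric. It is complete and separable. We often identify a path with its image.

\begin{Def}
A \emph{Peano continuum} is a locally connected continuum. A \emph{simple $n$--od} with center $x$ is a union of $n$ arcs, its \emph{legs}, which have $x$ as an endpoint and are otherwise disjoint. For $n=3$ it is a \emph{simple triod}.
\end{Def}

We use the following standard facts (see \cite{NAD}). The image of a path contains an arc between its endpoints, if these are distinct. Connected open subsets of a Peano continuum are arcwise connected. Continuous metric images and connected finite unions of Peano continua are Peano continua. A continuum which is locally connected at all points except possibly one is a Peano continuum. From \cite{KEC} we use that analytic sets have the Baire property, and the Kuratowski--Ulam theorem: a set with the Baire property in a product of two Polish spaces is comeager if and only if comeager many of its sections are comeager.

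We also need two classical theorems.

\begin{Thm}[Effros \cite{EFF}]\label{T:effros}
For each $x\in X$ the map $G\to X$, $h\mapsto hx$, is open. For each $\eta>0$ there is $\delta>0$ such that whenever $d(x,y)<\delta$ there is $h\in G$ with $|h|<\eta$ and $hx=y$.
\end{Thm}

\begin{Thm}[The $n$--arc theorem \cite{NOB,ZIP,WHY2}]\label{T:menger}
Let $A,B$ be disjoint closed subsets of a Peano continuum $P$. Suppose that every set of fewer than $n$ points of $P$ is missed by some path in $P$ from $A$ to $B$. Then $P$ contains $n$ pairwise disjoint arcs from $A$ to $B$.
\end{Thm}

We identify a tuple $F\in X^m$ with the set of its entries.

\begin{Lem}\label{L:compact}
Let $\cJ$ be a family of arcs in $X$ such that every $F\in X^m$ is missed by some member of $\cJ$. Then a finite subfamily of $\cJ$ has the same property.
\end{Lem}
\begin{proof}
The sets $\{F: F\cap J=\emptyset\}$, $J\in\cJ$, form an open cover of $X^m$.
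\end{proof}

\begin{Lem}\label{L:generic}
Suppose that $X$ is not a circle. If $\alpha\subset X$ is an arc or a point and $F$ is finite, then $\{h\in G: hF\cap\alpha=\emptyset\}$ is open and dense in $G$.
\end{Lem}
\begin{proof}
If $\alpha$ had interior in $X$ then, by homogeneity, $X$ would be a $1$--manifold and so a circle. Thus $\alpha$ is nowhere dense. By Theorem \ref{T:effros} the closed set $\{h: hc\in\alpha\}$ is nowhere dense for each $c\in F$.
\end{proof}

\section{Finite cuts}

In this section $X$ is arcwise connected and is not a circle. We show that removing a finite set leaves $X$ arcwise connected. The first step is to single out one side of each cut.

\begin{Lem}\label{L:main}
If $F\subset X$ is finite then $X-F$ has a comeager arc component.
\end{Lem}
\begin{proof}
Let $R$ be the set of $(h,x,y)\in G\times X\times X$ such that some path in $X-hF$ joins $x$ to $y$. It is a continuous image of an open subset of $G\times\cP$, so it is analytic. For every $(x,y)$ the set of $h$ with $(h,x,y)\in R$ is comeager, by Lemma \ref{L:generic}. By the Kuratowski--Ulam theorem there is $h$ for which the section $R_h\subset X\times X$ is comeager. Applying $h^{-1}$, we see that comeager many pairs $(x,y)$ are joined by paths in $X-F$. A second application of the theorem gives a point $x$ whose arc component in $X-F$ is comeager.
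\end{proof}

\begin{Def}
We denote the comeager arc component of $X-F$ by $M(F)$. The \emph{hull} of $F$ is $H(F)=X-M(F)$, and the \emph{inside} of $F$ is $I(F)=H(F)-F$.
\end{Def}

These sets are canonical: $gH(F)=H(gF)$ and $gI(F)=I(gF)$ for $g\in G$. Any countable collection of sets $M(F)$ has a common point. We want to prove that $I(F)$ is always empty.

\begin{Lem}\label{L:closed}
For each $x\in X$ the set $\{F\in X^n: x\in H(F)\}$ is closed in $X^n$.
\end{Lem}
\begin{proof}
Let $F_k\to F$ and $x\in M(F)$. Choose $z\in M(F)\cap\bigcap_k M(F_k)$ and a path from $x$ to $z$ missing $F$. For large $k$ this path misses $F_k$, so $x\in M(F_k)$.
\end{proof}

For the next two lemmas we suppose that some finite set has nonempty inside, and we let $n$ be the least cardinality of such a set. Since $X$ is arcwise connected, $n\ge1$.

\begin{Lem}\label{L:nested}
If $F$ is finite, $|F'|\le n$ and $H(F)\subset H(F')$, then $I(F)\subset I(F')$.
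\end{Lem}
\begin{proof}
Let $x\in I(F)$. We have to show that $x\notin F'$, so suppose that $x\in F'$. The set $F'-\{x\}$ has empty inside. Hence there is a path which misses $F'-\{x\}$ and runs from $x$ to a point of $M(F)\cap M(F')$. This path meets $F$. Let $w$ be its last point in $F$. Then $w\neq x$, and after $w$ the path lies in $M(F)$, which does not contain $x$. So from $w$ on the path misses $F'$, and $w\in M(F')$. This contradicts $F\subset H(F)\subset H(F')$.
\end{proof}

\begin{Lem}\label{L:cross}
If $|F|=|F'|=n$ and $x\in I(F)\cap I(F')$, then there is a set $F^+$ with $|F^+|\le n$, $x\in I(F^+)$ and $H(F)\cup H(F')\subset H(F^+)$.
\end{Lem}
\begin{proof}
Put
$$F^-=(F\cup F')\cap H(F)\cap H(F'),\qquad F^+=(F\cup F')-(I(F)\cup I(F')).$$
A point of $F\cap F'$ lies in both of these sets, and any other point of $F\cup F'$ lies in exactly one. So $|F^-|+|F^+|=2n$. Neither set contains $x$. Fix a point $z$ common to $M(F)$, $M(F')$, $M(F^-)$ and $M(F^+)$.

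On a path from $x$ to $z$, the first point of $F\cup F'$ lies in $H(F)\cap H(F')$, and so in $F^-$. Hence $x\in I(F^-)$. It follows that $|F^-|\ge n$ and $|F^+|\le n$.

A path from a point of $H(F)\cup H(F')$ to $z$ meets $F\cup F'$. Its last point in $F\cup F'$ lies in $F\cup M(F)$ and in $F'\cup M(F')$, and so in $F^+$. Hence $H(F)\cup H(F')\subset H(F^+)$.
\end{proof}

\begin{Thm}\label{T:finite}
Let $X$ be an arcwise connected homogeneous continuum other than a circle. Then $X-F$ is arcwise connected for every finite set $F$.
\end{Thm}
\begin{proof}
Suppose not, and let $n$ be as above. For $x\in X$ let $\cF_x$ be the family of $n$--point sets $F$ with $x\in I(F)$. By homogeneity it is nonempty. For $F\in\cF_x$ consider
$$\{F'\in X^n: H(F)\subset H(F')\}.$$
These sets are closed by Lemma \ref{L:closed}, and they have the finite intersection property by Lemma \ref{L:cross}. Let $F_x$ be a point of their intersection. By Lemma \ref{L:nested} we have $x\in I(F_x)$, so $F_x\in\cF_x$. Thus $H_x=H(F_x)$ is the greatest hull of a member of $\cF_x$. In particular $gH_x=H_{gx}$ for all $g\in G$.

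If $y\in I(F_x)$ then $H_x\subset H_y$. Lemma \ref{L:nested} then gives $x\in I(F_y)$, and so $H_y=H_x$.

Follow a path from $x$ to $M(F_x)$ until it first meets $F_x$, at a point $c$. Before $c$ the path lies in $I(F_x)$, so there are $y_k\in I(F_x)$ with $y_k\to c$. By Theorem \ref{T:effros} there are $h_k\to1$ with $h_ky_k=c$. Then
$$H_c=h_kH_{y_k}=h_kH_x=H(h_kF_x)$$
for all $k$. Since $h_kF_x\to F_x$, Lemma \ref{L:closed} gives $H_c\subset H(F_x)$. By Lemma \ref{L:nested}, $c\in I(F_c)\subset I(F_x)$. This is a contradiction, as $c\in F_x$.
\end{proof}

\begin{Cor}\label{C:theta}
$X$ contains a $\theta$--curve.
\end{Cor}
\begin{proof}
The endpoints of an arc are joined by a second arc missing one of its interior points, so $X$ contains a simple closed curve $\Gamma$. Take distinct $c,c'\in\Gamma$. The two components of $\Gamma-\{c,c'\}$ are joined by an arc in $X-\{c,c'\}$. A minimal such arc forms a $\theta$--curve with $\Gamma$.
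\end{proof}

\section{Cut point orders}

To build many arcs at a single point we need a local version of Theorem \ref{T:finite}. In this section $X$ is not assumed to be arcwise connected. We work with a rooted form of the betweenness relation on cut points of \cite{P-S}, in which paths take the place of connected sets.

\begin{Def}
Let $N,A\subset X$ be open. We denote by $\Omega(N,A)$ the set of endpoints of paths in $N$ which start in $A$. For $y\in\Omega(N,A)$ we write $x\preceq y$ if every path in $N$ from $A$ to $y$ contains $x$. We call $\preceq$ the \emph{cut point order} of $(N,A)$, and we write $x\prec y$ if also $x\ne y$. The order is \emph{trivial} if $x\prec y$ never holds.
\end{Def}

In a solenoid there are nontrivial cut point orders. We will show that in the presence of a $\theta$--curve there are none.

\begin{Lem}\label{L:order}
The relation $\preceq$ is a partial order on $\Omega=\Omega(N,A)$, and it is closed in $\Omega\times\Omega$. If $\alpha$ is an arc in $N$ from $A$ to $y$ and $x\preceq y$, then $x\in\alpha$, and $x\preceq w$ for every $w$ which follows $x$ on $\alpha$.
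\end{Lem}
\begin{proof}
Reflexivity and transitivity are clear. If $x\prec y$ then a path from $A$ to $y$ reaches $x$ before it reaches $y$, so $y\not\preceq x$. If $w$ follows $x$ on $\alpha$, a path from $A$ to $w$ missing $x$ could be continued along $\alpha$ to $y$. This gives the last assertion.

Suppose that $\gamma$ is a path in $N$ from $A$ to $y$ which misses $x$. For small $h\in G$ the path $h\gamma$ lies in $N$, starts in $A$ and misses a fixed neighborhood of $x$. By Theorem \ref{T:effros} the endpoints of these paths fill a neighborhood of $y$. So the complement of $\preceq$ is open.
\end{proof}

Since the order is closed, a nonempty compact chain in $\Omega$ has a greatest element $y$. If the chain is connected and has more than one point then, by Lemma \ref{L:order}, it is a terminal subarc of every arc in $N$ from $A$ to $y$, with the order of that arc. We call it an \emph{increasing arc} with \emph{top} $y$, and we say that it \emph{increases from} its other endpoint. Two increasing arcs with the same top are nested.\begin{Lem}\label{L:shrink}
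Let $\alpha$ be an arc in $N$ which starts in $A$. There are a pair $(N',A')$, with order $\preceq'$, and $\eta>0$ such that $hx\preceq' hy$ whenever $|h|<\eta$, $y\in\alpha$ and $x\preceq y$.
\end{Lem}
\begin{proof}
Let $N'$ be an open neighborhood of $\alpha$ with closure in $N$. Let $A'$ be an open neighborhood of the first point of $\alpha$ with closure in $A$. For small $h$ the arc $h\alpha$ lies in $N'$ and starts in $A'$, so $hy\in\Omega(N',A')$. Also $h^{-1}N'\subset N$ and $h^{-1}A'\subset A$. So if $\gamma$ is a path in $N'$ from $A'$ to $hy$, then $h^{-1}\gamma$ contains $x$.
\end{proof}

\begin{Lem}\label{L:chart}
Suppose that some cut point order is nontrivial. Then there are a pair $(N,A)$ and a nonempty open set $O\subset\Omega(N,A)$ such that every $y\in O$ is the top of an increasing arc $J_y$ which is not contained in $O$.
\end{Lem}
\begin{proof}
Suppose that $c\prec b$ for some pair, and let $\alpha$ be an arc in the first set of the pair from the second set to $b$. All points after $c$ on $\alpha$ are strictly greater than $c$. Apply Lemma \ref{L:shrink} to $\alpha$ to get $(N',A')$. By Theorem \ref{T:effros} there is a closed ball $D\subset\Omega(N',A')$, with center $c$ and radius $r>0$, every point of which is a limit of points strictly greater than it for $\preceq'$.

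We now use the argument of Koch \cite{KOC}. For $0<s<r$ consider the compact $\preceq'$--chains in $D$ which contain $c$ and cannot be split into two nonempty parts at distance greater than $s$. The closure of a nested union of such chains is again one, because the order is closed. So there is a maximal one, $\Lambda_s$. Its greatest element is at distance more than $r-s$ from $c$, since otherwise we could add a nearby greater point. Let $J$ be a Hausdorff limit of the sets $\Lambda_s$ along a sequence $s\to0$. It is a connected compact chain with more than one point, so it is an increasing arc. Let $m$ be its top.

Apply Lemma \ref{L:shrink} again, to an arc in $N'$ from $A'$ to $m$. We get a pair $(N,A)$ and $\eta>0$ such that $hJ$ is increasing for $(N,A)$, with top $hm$, whenever $|h|<\eta$. We may assume that $4\eta<\operatorname{diam} J$. Take $\delta<\eta$ as in Theorem \ref{T:effros} and put $O=B(m,\delta)$. Each $y\in O$ is the top of an arc $hJ$ of diameter greater than $2\delta$.
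\end{proof}

In the next two lemmas we suppose that some order is nontrivial, and we fix $(N,A)$, its order $\preceq$, and $O$ as in Lemma \ref{L:chart}.

\begin{Lem}\label{L:vee}
Let $L\subset O$ be an arc.
\begin{enumerate}
\item There is $z\in L$ such that each of the (one or two) subarcs into which $z$ divides $L$ increases from $z$.
\item If $L$ increases from $z$, then $hL$ increases from $hz$ for all sufficiently small $h\in G$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\alpha$ be any arc in $N$ from $A$ to a point $y\in O$. Then $J_y$ is a terminal subarc of $\alpha$ and is not contained in $O$. So every terminal subarc of $\alpha$ which lies in $O$ is contained in $J_y$, and is increasing with top $y$.

For (1), follow an arc in $N$ from $A$ to its first point $z$ on $L$, continue along $L$ in either direction, and apply this observation. For (2), note that $L$ is a terminal subarc of an arc $\alpha$ in $N$ from $A$. For small $h$ the arc $h\alpha$ lies in $N$ and starts in $A$, and $hL\subset O$. So the observation applies to $h\alpha$.
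\end{proof}

\begin{Def}
Two arcs with endpoint $y$ have the same \emph{germ} at $y$ if they have a common subarc with endpoint $y$. A germ at $y$ is \emph{forced} if it is the germ of an arc which is increasing, with top $y$, for some cut point order.
\end{Def}

The definition does not refer to a particular pair $(N,A)$, so $G$ takes forced germs to forced germs.

\begin{Lem}\label{L:forced}
If $X$ contains a simple triod, then there is exactly one forced germ at each point of $X$.
\end{Lem}
\begin{proof}
It is enough to consider $y\in O$. The germ of $J_y$ is forced. By Lemma \ref{L:vee}(1), an arc in $O$ with endpoint $y$ either has this germ or increases from $y$.

Suppose that there is another forced germ at $y$. Represent it by an arc $L\subset O$ which is increasing with top $y$ for a pair $(N^*,A^*)$. For $\preceq$, the arc $L$ increases from $y$. By homogeneity $y$ is the center of a simple triod in $O$, and at least two of its legs increase from $y$. If $L$ meets such a leg at a point $w\ne y$, then $L$ coincides with the leg between $y$ and $w$. So one of these two legs, $R$, satisfies $R\cap L=\{y\}$.

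Choose $y_k\in R-\{y\}$ with $y_k\to y$, and $h_k\to1$ with $h_ky=y_k$. Let $R_k$ be the subarc of $R$ from $y$ to $y_k$. Let $\alpha$ be an arc in $N^*$ from $A^*$ to $y$; it ends with $L$. For large $k$, the arc $\alpha$ followed by $R_k$ is a path in $h_kN^*$ from $h_kA^*$ to $y_k$. Since $h_kL$ is increasing with top $y_k$ for $(h_kN^*,h_kA^*)$, we get
$$h_kL\subset\alpha\cup R_k.$$
On the other hand, for $\preceq$ the arc $h_kL$ increases from $y_k$ by Lemma \ref{L:vee}(2), while $R_k$ has top $y_k$. So $h_kL-\{y_k\}\subset\alpha$, and therefore $y_k\in\alpha$. As $y_k\to y$, it follows that $y_k\in L$ for large $k$. This contradicts $R\cap L=\{y\}$.
\end{proof}

\begin{Thm}\label{T:trivial}
Let $X$ be a homogeneous continuum which contains a $\theta$--curve. Then every cut point order of $X$ is trivial.
\end{Thm}
\begin{proof}
Suppose not. By Lemma \ref{L:forced} each point has a unique forced germ. Let $\Gamma$ be an oriented simple closed curve in $X$. Label $y\in\Gamma$ by $+$ or $-$ if its forced germ runs from $y$ along $\Gamma$ in the positive or the negative direction, and by $0$ if it does not run along $\Gamma$.

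Every $y\in\Gamma$ is an interior point of a subarc of $\Gamma$ contained in some translate $gO$. Apply Lemma \ref{L:vee}(1) to this subarc, with the order of $(gN,gA)$. Its interior points before $z$ have label $+$, those after $z$ have label $-$, and $z$ has label $0$ if it is an interior point. So there are finitely many points with label $0$, and the label is locally constant elsewhere. If there were any such points, the label on a component of their complement would be $-$ at the beginning and $+$ at the end, which is impossible. Hence the forced germ at each point of $\Gamma$ runs along $\Gamma$.

At a vertex of a $\theta$--curve the forced germ must then run along each of the three simple closed curves in it. No germ does so.
\end{proof}

\begin{Cor}\label{C:avoid}
Let $X$ be as in Theorem \ref{T:trivial}. If $y\in\Omega(N,A)$ and $F$ is a finite set not containing $y$, then $y\in\Omega(N-F,A)$.
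\end{Cor}
\begin{proof}
Remove the points of $F$ from $N$ one at a time.
\end{proof}

\section{Independent arcs}

We now combine the results of the two previous sections. We first construct simple $n$--ods, for a fixed $n\ge2$. The paths given by Corollary \ref{C:avoid} start in an open set and not at a prescribed point. For this reason the parts of the legs which have already been built are moved slightly at each step.

\begin{Def}
A \emph{configuration} $(Y,T_i,\sigma_i)$ consists of an arc $Y$, pairwise disjoint Peano continua $T_1,\dots,T_n$ which miss $Y$, and arcs $\sigma_1,\dots,\sigma_n$ such that $\sigma_i$ runs from $Y$ to $T_i$ and misses $T_j$ for $j\neq i$. The $T_i$ may be points.
\end{Def}

\begin{Lem}\label{L:step}
Suppose that $X$ contains a $\theta$--curve. Let $(Y,T_i,\sigma_i)$ be a configuration, $V$ an open set containing $Y$ and all the $\sigma_i$, $Y'$ a subarc of $Y$, and $\eta>0$. Then there are $h_i\in G$ with $|h_i|<\eta$ and pairwise disjoint arcs $\sigma_i'\subset V$ such that $(Y',h_iT_i,\sigma'_i)$ is a configuration.
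\end{Lem}
\begin{proof}
Let $U_i$ be the closed $\eta$--neighborhood of $T_i$. Decreasing $\eta$, we may assume that the $U_i$ are pairwise disjoint, and that $U_j$ misses $Y$ and every $\sigma_i$ with $i\ne j$. Take $\delta$ for this $\eta$ as in Theorem \ref{T:effros}. Let $p_i\in T_i$ be the last point of $\sigma_i$, and put
$$A_i=B(p_i,\delta),\qquad N_i=V-\bigcup_{j\ne i}U_j.$$
Then $Y'\subset\Omega(N_i,A_i)$. By Corollary \ref{C:avoid} and Lemma \ref{L:compact} there is a finite family $\cJ_i$ of arcs in $N_i$ from $A_i$ to $Y'$ such that every $F\in X^{n-1}$ is missed by one of them. For $J\in\cJ_i$ choose $h_{i,J}\in G$ with $|h_{i,J}|<\eta$ which takes $p_i$ to the first point of $J$. Put
$$Z_i=\bigcup_{J\in\cJ_i}h_{i,J}T_i\subset U_i.$$

The union $P$ of $Y'$ and the arcs of all the families $\cJ_i$ is a Peano continuum in $V$. Collapse each of the disjoint nonempty compact sets $P\cap Z_i$ to a point $z_i$. The quotient $\hat P$ is again a Peano continuum. A set of fewer than $n$ points of $\hat P$ omits some $z_i$. Some member of $\cJ_i$ misses those of its points which are not among the $z_j$, and all members of $\cJ_i$ miss $Z_j$ for $j\ne i$. So the set is missed by a path in $\hat P$ from $Y'$ to $z_i$. By Theorem \ref{T:menger} there are pairwise disjoint arcs $\beta_i$ in $\hat P$, with $\beta_i$ running from $Y'$ to $z_i$.

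The preimages of the $\beta_i$ in $P$ are pairwise disjoint compact sets, so they have pairwise disjoint open neighborhoods $O_i$ in $P$. Note that $P\cap Z_i\subset O_i$. The closure in $P$ of $\beta_i-\{z_i\}$ is a continuum in $O_i$ meeting both $Y'$ and $Z_i$. Since $P$ is a Peano continuum, $O_i$ contains an arc $\sigma_i'$ from $Y'$ to $Z_i$. This arc misses $Z_j$ for $j\ne i$, and it ends on $h_{i,J}T_i$ for some $J\in\cJ_i$. We take $h_i=h_{i,J}$.
\end{proof}

\begin{Thm}\label{T:nod}
Let $X$ be a homogeneous continuum which contains a $\theta$--curve. Then every point of $X$ is the center of a simple $n$--od, for every $n$.
\end{Thm}
\begin{proof}
We first find a configuration. Take an arc $Y^0$ and an open set $A$ which misses $Y^0$ and is joined to it by a path. By Corollary \ref{C:avoid} and Lemma \ref{L:compact} there are finitely many arcs from $A$ to $Y^0$ such that every $F\in X^{n-1}$ is missed by one of them. Their union with $Y^0$ is a Peano continuum. By Theorem \ref{T:menger} it contains $n$ disjoint arcs $\sigma_i^0$ from $Y^0$ to the set of their endpoints in $A$. Let $T_i^0$ be the last point of $\sigma_i^0$.

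Fix $x\in Y^0$. Put $V_0=X$ and $V_k=B(x,2^{-k})$ for $k\ge1$. We construct configurations $(Y^k,T^k_i,\sigma^k_i)$ with $x\in Y^k$ and $Y^k\cup\sigma_i^k\subset V_k$. Suppose that this has been done up to $k$. For $l\le k$ let $d_l>0$ be the least distance between two of the sets $Y^l,T_1^l,\dots,T_n^l$. Choose
$$0<\eta_k<\min\{2^{-k},\ 2^{l-k-3}d_l: l\le k\},$$
and a subarc $Y^{k+1}\subset Y^k\cap V_{k+1}$ containing $x$. Lemma \ref{L:step} gives $h_i^k$ with $|h^k_i|<\eta_k$, and disjoint arcs $\sigma_i'\subset V_k$ from $Y^{k+1}$ to $h_i^kT_i^k$. We may assume that $\sigma_i'$ meets $Y^{k+1}$ only in its first point. Divide it into a short initial arc $\sigma_i^{k+1}\subset V_{k+1}$ and a terminal arc $C_i^k$, and put
$$T_i^{k+1}=h_i^kT_i^k\cup C_i^k.$$
This defines the next configuration.

As $k\to\infty$ the maps $h_i^k\cdots h_i^{l+1}h_i^l$ converge uniformly to a continuous map $f_i^l\colon X\to X$. It moves points by at most $\min\{d_l/4,\,2^{1-l}\}$, and $f_i^l=f_i^{l+1}h_i^l$. So for each $l$ the sets $W_i^l=f_i^l(T_i^l)$ are pairwise disjoint Peano continua which miss $x$, and
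$$W_i^{l+1}=W_i^l\cup f_i^{l+1}(C_i^l).$$
The sets $f_i^{l+1}(C_i^l)$ converge to $x$ as $l\to\infty$. Hence $W_i=\{x\}\cup\bigcup_lW_i^l$ is a continuum with more than one point. Every point of $W_i-\{x\}$ has a neighborhood in $W_i$ which lies in some $W_i^l$, so $W_i$ is a Peano continuum. For $i\neq j$ we have $W_i\cap W_j=\{x\}$. Taking an arc from $x$ in each $W_i$ we get a simple $n$--od with center $x$. By homogeneity there is one at every point.
\end{proof}

\begin{Thm}\label{T:arcs}
Let $X$ be an arcwise connected homogeneous continuum other than a circle. Then any two distinct points of $X$ are joined by $n$ independent arcs, for every $n$. In particular they are the vertices of a $\theta$--curve.
\end{Thm}
\begin{proof}
Let $x\neq y$ and $n\ge2$. By Corollary \ref{C:theta} and Theorem \ref{T:nod} there are disjoint simple $n$--ods with centers $x$ and $y$. Call their legs $L_i$ and $L_j'$. By Theorem \ref{T:finite}, for all $i,j$ and all $F\in X^{n-1}$ there is an arc from $L_i$ to $L_j'$ which misses $F\cup\{x,y\}$. By Lemma \ref{L:compact} a finite family $\cJ$ of such arcs serves for all $i,j$ and $F$.

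Remove from each leg a half-open initial segment, containing the center, so short that it misses the arcs of $\cJ$. Let $a_i$ and $b_j$ be the new initial points of the legs. The shortened legs are pairwise disjoint, and together with the arcs of $\cJ$ they form a Peano continuum $P$. A set of fewer than $n$ points of $P$ misses some shortened $L_i$ and some shortened $L_j'$, and it misses an arc of $\cJ$ joining these two. By Theorem \ref{T:menger} there are $n$ disjoint arcs in $P$ from $\{a_1,\dots,a_n\}$ to $\{b_1,\dots,b_n\}$. Adding back the removed segments gives $n$ independent arcs from $x$ to $y$.
\end{proof}

\begin{Thm}\label{T:circle}
Every finite subset of an arcwise connected homogeneous continuum with more than one point lies on a simple closed curve.
\end{Thm}
\begin{proof}
We may assume that $X$ is not a circle. Two points lie on a simple closed curve by Theorem \ref{T:arcs}. Suppose that distinct points $x_1,\dots,x_k$, with $k\ge 2$, lie on a simple closed curve $\Gamma$, and let $x\notin\Gamma$. Put $n=k+1$ and take a simple $n$--od with center $x$ which misses $\Gamma$.

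As in the previous proof, there is a finite family $\cJ$ of arcs missing $x$ such that for every leg and every $F\in X^{n-1}$ some arc of $\cJ$ joins that leg to $\Gamma$ and misses $F$. Shorten the legs as before, and apply Theorem \ref{T:menger} to the union of $\Gamma$, the shortened legs and the arcs of $\cJ$, with the sets $\{a_1,\dots,a_n\}$ and $\Gamma$. We get $k+1$ arcs from $x$ to $\Gamma$ which are disjoint except at $x$. We may assume that they meet $\Gamma$ only in their last points.

The points $x_1,\dots,x_k$ divide $\Gamma$ into $k$ closed arcs, and one of these contains two of the last points. Replace the part of that arc between the two points by the corresponding two arcs through $x$. The result is a simple closed curve containing $x_1,\dots,x_k$ and $x$.
\end{proof}

\section{Compact families of paths}

In this section $X$ is arcwise connected, and it may be a circle. We find a class of paths on which the endpoint map to $X\times X$ is open. For $\gamma\in\cP$ and $r>0$ let $E(\gamma,r)$ be the set of endpoints of paths which start at $\gamma(0)$ and are at distance less than $r$ from $\gamma$.

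\begin{Def}
A path $\gamma$ is \emph{ample} if for every $r>0$ the set $E(\gamma,r)$ is comeager in some neighborhood of $\gamma(1)$. A path is \emph{good} if it consists of an ample path, traversed on $[0,\frac12]$, followed by the reverse of an ample path, traversed on $[\frac12,1]$.
\end{Def}

The word ample is borrowed from the ample subcontinua of Prajs and Whittington \cite{P-W}.

\begin{Lem}\label{L:ample}
For each $x\in X$ there is a comeager set $Z_x\subset X$ such that every path from $x$ to a point of $Z_x$ is ample. Any two points of $X$ are joined by a good path.
\end{Lem}
\begin{proof}
Take a countable base for the space of paths starting at $x$, and let $E_k$ be the set of endpoints of the paths in its $k$th member. Since $E_k$ is analytic, it differs from an open set $O_k$ by a meager set. Put $Z_x=X-\bigcup_k(E_k-O_k)$.

Let $\gamma$ run from $x$ to $z\in Z_x$, and let $r>0$. Choose $k$ such that the $k$th basic set contains $\gamma$ and lies in the $r$--ball about $\gamma$. Then $z\in E_k$, so $z\in O_k$. The set $E(\gamma,r)$ contains $E_k$, which is comeager in $O_k$. So $\gamma$ is ample. For the last statement, join $x$ and $y$ to a point of $Z_x\cap Z_y$.
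\end{proof}

\begin{Lem}\label{L:open}
Let $\beta$ be a good path from $x$ to $y$, and let $r>0$. Then every pair $(x',y')$ sufficiently close to $(x,y)$ is joined by a good path at distance less than $r$ from $\beta$.
\end{Lem}
\begin{proof}
Let $\beta$ be formed from ample paths $\gamma$ and $\gamma'$, running from $x$ and from $y$ to $z$. Choose $0<s<r/2$ such that $E(\gamma,r/2)$ and $E(\gamma',r/2)$ are both comeager in $B(z,2s)$. If $(x',y')$ is close enough to $(x,y)$, Theorem \ref{T:effros} gives $h,h'\in G$ with $|h|,|h'|<s$, $hx=x'$ and $h'y=y'$. The four sets
$$hE(\gamma,r/2),\qquad h'E(\gamma',r/2),\qquad Z_{x'},\qquad Z_{y'}$$
are comeager in $B(z,s)$, so they have a common point $z'$. Thus there is a path from $x'$ to $z'$ at distance less than $r$ from $\gamma$, and a path from $y'$ to $z'$ at distance less than $r$ from $\gamma'$. Both are ample by Lemma \ref{L:ample}, and together they form the required path.
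\end{proof}

We finish with the usual argument which shows that open maps on complete metric spaces are compact-covering.

\begin{Thm}\label{T:uniform}
Every arcwise connected homogeneous continuum is uniformly path connected, and is a continuous image of the Cantor fan.
\end{Thm}
\begin{proof}
We may assume that $\operatorname{diam}X<1$. We construct finite sets $\cD_k\subset\cP$ with the following properties:
\begin{enumerate}
\item every pair of points is joined by a good path at distance less than $2^{-k}$ from $\cD_k$;
\item every member of $\cD_{k+1}$ is at distance less than $2^{-k}$ from $\cD_k$.
\end{enumerate}
Let $\cD_0$ consist of any one path. Given $\cD_k$, choose for each $p\in X\times X$ a good path $\beta_p$ as in (1). By Lemma \ref{L:open}, all pairs in some neighborhood of $p$ are joined by good paths at distance less than $2^{-k-1}$ from $\beta_p$. Finitely many of these neighborhoods cover $X\times X$. Let $\cD_{k+1}$ consist of the corresponding paths $\beta_p$.

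By (2) the set $\bigcup_k\cD_k$ is totally bounded, so its closure $\cK$ in $\cP$ is compact. By (1) the pairs of endpoints of members of $\cK$ are dense in $X\times X$. By compactness every pair of points is joined by a member of $\cK$.

Finally, fix $x\in X$. The members of $\cK$ which start at $x$ form a nonempty compact metric space, so they are the image of the Cantor set under a continuous map $c\mapsto\gamma_c$. The map $(c,t)\mapsto\gamma_c(t)$ is constant for $t=0$, and it induces a continuous map of the cone over the Cantor set onto $X$.
\end{proof}

\end{document}
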